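# A short proof of Monnier's theorem on Nambu–Poisson cohomology, including the smooth case

Claude

*Autonomous unpublished manuscript*

**Abstract.** Monnier computed the formal and analytic Nambu–Poisson cohomology of the germ $f\,\partial_1\wedge\dots\wedge\partial_n$, where $f$ is a quasihomogeneous polynomial of finite codimension. We give a short, self-contained proof that treats all positive degrees, and his twisted complexes, by one argument. It needs no theorem on relative de Rham cohomology. It also applies unchanged to $C^\infty$ germs, a case that Monnier left partly open.

## 1. The theorem

### Setting

Let $\mathbb K=\mathbb R$ or $\mathbb C$, and let $n\ge3$. Let $\mathcal F$ be the ring of formal power series, of convergent power series, or (for $\mathbb K=\mathbb R$) of $C^\infty$ germs at $0\in\mathbb K^n$. Write $\Omega^k$ for the $k$-forms with coefficients in $\mathcal F$, and put $\omega=dx_1\wedge\dots\wedge dx_n$.

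Fix positive rational weights $w_1,\dots,w_n$. Put $E=\sum w_ix_i\partial_i$, and let $\iota$ denote contraction with $E$. The *weight* of $x^a dx_I$ is $\sum a_iw_i+\sum_{i\in I}w_i$. Let $f$ be a polynomial such that
$$Ef=f,\qquad \mu:=\dim\mathcal F/I_f<\infty,\qquad\text{where } I_f=(\partial_1f,\dots,\partial_nf).$$
These are the hypotheses of [M1], with the weights divided by the degree of $f$.

For $p\in\mathbb Z$, let $H^k_{f,p}$ be the cohomology of $\Omega^\bullet$ with the differential
$$D\alpha=f\,d\alpha-(k-p)\,df\wedge\alpha\qquad(\alpha\in\Omega^k).$$

For $p=0$ this is the Nambu–Poisson cohomology of $\Lambda=f\,\partial_1\wedge\dots\wedge\partial_n$. Indeed, the latter is by definition the cohomology of a Lie algebroid on $\Omega^{n-1}$. The anchor $\alpha\mapsto i_\alpha\Lambda$ identifies this algebroid with the vector fields divisible by $f$. Its $k$-cochains are therefore the forms $\alpha/f^k$ with $\alpha\in\Omega^k$, and its differential is $d(\alpha/f^k)=D\alpha/f^{k+1}$ (compare [M1, M3]).

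Choose a monomial basis $\mathcal B$ of $\mathcal F/I_f$. Let $V$ be the span of the forms $b\omega$ with $b\in\mathcal B$. Let $V_j$ be its part of weight $j$, and put $r_j=\dim V_j$. For $j\in\mathbb Z$ put
$$P_j=V_j\oplus fV_{j-1}\oplus\dots\oplus f^{j-1}V_1\qquad(P_j=0\text{ if }j\le0).$$
The proof will show that this sum is direct. We write $H^k_{f,p}=S$ when $S$ is a space of cocycles that maps bijectively onto $H^k_{f,p}$.

**Theorem.** *In the formal, analytic and smooth categories, the Nambu–Poisson cohomology of $\Lambda$ is*
$$H^0_{f,0}=\mathbb K,\qquad H^1_{f,0}=\mathbb K\,df,\qquad H^k_{f,0}=0\quad(2\le k\le n-2),$$
$$H^{n-1}_{f,0}=\iota P_{n-1},\qquad H^n_{f,0}=V\oplus fP_{n-1}.$$
*The last two spaces have dimensions $r_1+\dots+r_{n-1}$ and $\mu+r_1+\dots+r_{n-1}$. More generally:*

**(a)** *$H^0_{f,p}=\mathbb Kf^{-p}$ for $p\le0$, and $H^0_{f,p}=0$ for $p\geq1$.*

**(b)** *$H^1_{f,p}=\mathbb Kf^{-p}df$ for $p\le0$, and $H^1_{f,p}=0$ for $p\ge2$.*

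**(c)** *$H^k_{f,p}=0$ for $2\le k\le n-2$ and $k\ne p,\,p+1$.*

**(d)** *$H^{n-1}_{f,p}=\iota P_{n-p-1}$ for $p\ne n-1,\,n-2$.*

**(e)** *$H^n_{f,p}=V\oplus fP_{n-p-1}$ for $p\ne n-1$.*

**(f)** *Let $2\le k\le n-1$ and $B^k=df\wedge d\Omega^{k-2}$. Then $H^k_{f,k-1}$ is infinite-dimensional. It is isomorphic to $B^k/fB^k$ if $k<n-1$, and to $(B^k/fB^k)\oplus\iota V_1$ if $k=n-1$.*

To compare with [M1], note that $\iota\omega$ is a nonzero constant multiple of Monnier's form $\sigma$. Also, $I_f\omega=df\wedge\Omega^{n-1}$ involves only weights greater than $1$. So $V_1$ consists of all $n$-forms of weight $1$, and $r_1$ is his number $s$.

The groups not listed are $H^n_{f,n-1}=\Omega^n/f\Omega^n$ and $H^p_{f,p}$ for $1\le p\le n-1$. They are not computed further in [M1] either.

### Previous work

In the formal and analytic categories the theorem is due to Monnier, apart from (b) for $p\neq0$ and (f) for $k<n-1$. It collects Theorems 3.6, 3.8, 3.11, 3.14, 3.17, 3.23, 3.27 and 3.30 of [M1], with their corollaries and Remarks 3.9 and 3.29. I know of no other proof for $n\ge3$. The sequel [M3] applies the result. The case $n=2$ is in [M2], and Qi and Zhou [QZ] build on that computation to determine the Gerstenhaber structure.

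Monnier's proof has three inputs:

1. the solvability of Euler's equation;
2. de Rham's division lemma;
3. his Proposition 3.4: for $2\le k\le n-1$, every closed $k$-form killed by $df\wedge$ lies in $df\wedge d\Omega^{k-2}$.

In the analytic case he obtains the third from a theorem of Malgrange on relative cohomology. He then treats the degrees separately, using nine further lemmas.

For smooth germs, his Remark 3.5 asserts the results on $H^0$, on $H^n$, and on $H^{n-1}$ when $p\ne n-2$. It says that the others need a different proof. His written proofs for $H^{n-1}$ do also invoke Proposition 3.4.

### What is new

- **A simpler proof.** The third input is eliminated, and the nine lemmas are replaced by two short propositions that are uniform in the degree. The first two inputs are proved in §2, so no result of [M1] is assumed.
- **The smooth case in full.** Monnier's route cannot give this, because his Proposition 3.4 is false for smooth germs (§4).
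- **The additional cases** of (b) and (f) noted above.

Contraction with $E$ is a classical device, and both it and identity (8) below occur in [M1]. The space $G^n$ below is the Brieskorn module [B]. For $k=n$, Proposition 3 is an elementary quasihomogeneous counterpart of the Brieskorn–Sebastiani freeness theorem [B, S], which we do not use. The simplification comes from decomposition (3), which reduces $D$ to the operator $f\,(\mathcal L_E-k+p)$.

## 2. Two elementary facts

Let $L=\mathcal L_E$. It multiplies a form of weight $\lambda$ by $\lambda$, and
$$d\iota+\iota d=L,\qquad \iota(df\wedge\alpha)+df\wedge\iota\alpha=f\alpha.\tag{1}$$

Let $\pi_\lambda\alpha$ be the part of weight $\lambda$ of the Taylor series of $\alpha$. It is a polynomial form. The projection $\pi_\lambda$ commutes with $d$ and $L$. It vanishes on $\Omega^k$ if $k\ge1$ and $\lambda\le0$. Multiplication by $f$ or by $df$ raises weights by $1$. As a nonzero polynomial, $f$ is not a zero divisor in $\mathcal F$.

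**Lemma 1.** *For every real $\lambda$, the operator $T_\lambda=L-\lambda+\pi_\lambda$ is bijective on $\Omega^k$.*

*Proof.* On monomial forms $T_\lambda$ is diagonal with nonzero eigenvalues. This settles the formal case.

In the other cases we may take $k=0$, by treating each coefficient separately and shifting $\lambda$. Put $w_0=\min w_i$ and choose an integer $\ell\geq1$ with $\ell w_0>\lambda$. The operator is bijective on polynomials of ordinary degree less than $\ell$. It remains to treat the complementary space of germs vanishing to order at least $\ell$.

On that space $T_\lambda=E-\lambda$. Put $g_t(x)=g(t^{w_1}x_1,\dots,t^{w_n}x_n)$ and
$$Sg=\int_0^1t^{-\lambda-1}g_t\,dt .$$
The function $g_t$ and each of its $x$-derivatives are $O(t^{\ell w_0})$, uniformly on a small ball (a complex ball in the analytic case). So $Sg$ lies in $\mathcal F$ and vanishes to order at least $\ell$. Finally,
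$$(E-\lambda)Sg=S(E-\lambda)g=\int_0^1\partial_t\big(t^{-\lambda}g_t\big)\,dt=g.\qquad\square$$

**Lemma 2** (de Rham's division lemma [dR]). *If $\alpha\in\Omega^k$, $k<n$ and $df\wedge\alpha=0$, then $\alpha\in df\wedge\Omega^{k-1}$.*

*Proof.* We use the standard Koszul argument. Since $\mu<\infty$, the ideal $I_f$ contains a nonzero polynomial in each single variable $x_j$. Since $I_f$ is stable under every $\pi_\lambda$, it contains $x_1^M,\dots,x_n^M$ for some $M\geq1$. (In particular, the basis $\mathcal B$ exists.)

Let $K_j=\Omega^\bullet/(x_1^M,\dots,x_j^M)\Omega^\bullet$, with differential $df\wedge$. By Taylor's formula, $K_{j-1}$ is a free module over the functions of $x_j,\dots,x_n$. So we have an exact sequence of complexes
$$0\to K_{j-1}\xrightarrow{\;x_j^M\;}K_{j-1}\to K_j\to0 .$$
Write $x_j^M=Xf$ for a vector field $X$. The identity $i_X(df\wedge\alpha)+df\wedge i_X\alpha=x_j^M\alpha$ shows that $x_j^M$ acts as zero on cohomology. Hence $H^{i-1}(K_j)\to H^i(K_{j-1})$ is onto for all $i$. Thus $H^k(K_0)$ is a quotient of $H^{k-n}(K_n)$, which is zero for $k<n$. $\square$

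From now on the choice of $\mathcal F$ plays no role.

## 3. Proof of the theorem

### 3.1. A formula for the differential

Let $Z^k$ be the space of closed $k$-forms, and put
$$C^k=\{\eta\in Z^k:\ df\wedge\eta=0\},\qquad B^k=df\wedge d\Omega^{k-2},\qquad G^k=C^k/B^k .$$
Multiplication by $f$ preserves $C^k$. It also preserves $B^k$, since $f\,df\wedge d\gamma=df\wedge d(f\gamma)$. The operators $L$ and $\pi_\lambda$ preserve $Z^k$, $C^k$ and $B^k$. So does $T_\lambda^{-1}$, because
$$T_\lambda d=dT_\lambda,\qquad T_{\lambda+1}(df\wedge\alpha)=df\wedge T_\lambda\alpha .$$
This has two consequences.

**(i)** For $k\ge1$, the operator $L=T_0$ is bijective on $Z^k$, $C^k$ and $B^k$. In particular, each $\zeta\in Z^k$ equals $d\iota L^{-1}\zeta$, and so $df\wedge Z^k=B^{k+1}$.

**(ii)** Put $G^k_\lambda=\pi_\lambda G^k$. On $G^k$, the operator $L-\lambda=T_\lambda(1-\pi_\lambda)=(1-\pi_\lambda)T_\lambda$ has the same kernel and image as the projection $1-\pi_\lambda$. Hence
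$$\ker(L-\lambda)=G^k_\lambda,\qquad G^k=G^k_\lambda\oplus(L-\lambda)G^k .$$

For $\eta\in C^{k+1}$, the identities (1) become
$$d\iota\eta=L\eta,\qquad df\wedge\iota\eta=f\eta.\tag{2}$$
It follows that, for $k\geq0$,
$$\{\alpha\in\Omega^k:\ df\wedge d\alpha=0\}=Z^k+\iota C^{k+1}.\tag{3}$$
Indeed, for $\alpha$ on the left, $\eta=L^{-1}d\alpha$ lies in $C^{k+1}$ and $\alpha-\iota\eta$ is closed. The other inclusion is immediate from (2).

By (2) again, with $m=k-p$,
$$\boxed{\,D(\zeta+\iota\eta)=f(L-m)\eta-m\,df\wedge\zeta\,}\qquad(\zeta\in Z^k,\ \eta\in C^{k+1}).\tag{4}$$
The factor $L-m$ is described by (ii). We now describe the factor $f$.

### 3.2. Multiplication by $f$

Put $V^1=\mathbb K\,df$ and $V^n=V$, and put $V^k=0$ for all other $k$.

**Proposition 3.** *For $1\le k\le n$, multiplication by $f$ is injective on $G^k$, the space $V^k$ embeds in $G^k$, and $G^k=V^k\oplus fG^k$.*

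*Proof.* Suppose that $\eta\in C^k$ and $f\eta=df\wedge d\gamma$. By (2), $df\wedge(\iota\eta-d\gamma)=0$. Lemma 2 gives $\iota\eta-d\gamma=df\wedge\beta$. Applying $d$ yields $L\eta=-df\wedge d\beta\in B^k$. So $\eta\in B^k$ by (i), which proves injectivity.

A form $df\wedge\alpha$ is closed exactly when $df\wedge d\alpha=0$. Therefore (3) and (2) give
$$C^k\cap(df\wedge\Omega^{k-1})=df\wedge Z^{k-1}+fC^k .$$
For $k<n$ the left side is $C^k$, by Lemma 2. The identity thus reads as follows.

- For $1<k<n$, it says $C^k=B^k+fC^k$.
- For $k=1$, where $B^1=0$, it says $C^1=\mathbb K\,df+fC^1$. This sum is direct, since $\pi_1$ fixes $df$ and kills $f\Omega^1$.
- For $k=n$, it says $I_f\omega=B^n+fC^n$. And $V$ is a complement of $I_f\omega$ in $C^n=\Omega^n$. $\square$

Put $V^k_j=\pi_jV^k$. Applying $\pi_j$ to Proposition 3 gives $G^k_j=V^k_j\oplus fG^k_{j-1}$, and $G^k_j=0$ for $j\le0$. By induction on the integer $j$, the space
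$$P^k_j=V^k_j\oplus fV^k_{j-1}\oplus\dots\oplus f^{j-1}V^k_1\subset C^k$$
is a direct sum and maps bijectively onto $G^k_j$. Explicitly,
$$P^1_j=\mathbb Kf^{j-1}df\quad(j\ge1),\qquad P^n_j=P_j,\qquad P^k_j=0\ \text{ otherwise}.\tag{5}$$

### 3.3. The cohomology in positive degrees

**Proposition 4.** *Let $1\le k\le n$ and $m=k-p$. Assume that $m\ne0$ or $k=n$. Put*
$$R^k=(m-1)\,df\wedge Z^{k-1}+f(L-m+1)C^k.\tag{6}$$
*Then the elements of $C^k$ and of $\iota P^{k+1}_m$ are cocycles, and they induce an isomorphism*
$$H^k_{f,p}\cong (C^k/R^k)\oplus\iota P^{k+1}_m.\tag{7}$$

*Proof.* These elements are cocycles by (4). By (3) and (4) in degree $k-1$,
$$R^k=\{D\beta:\ \beta\in\Omega^{k-1},\ df\wedge d\beta=0\}.$$
If $k=n$, the condition on $\beta$ is automatic and $C^n=\Omega^n$, so we are done.

Now let $k<n$ and $m\ne0$. For a cocycle $\alpha$ we have $0=df\wedge D\alpha=f\,df\wedge d\alpha$, so $d\alpha\in C^{k+1}$. For $\beta\in\Omega^{k-1}$, differentiation gives
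$$dD\beta=m\,df\wedge d\beta.\tag{8}$$
Thus $d$ induces a map $H^k_{f,p}\to G^{k+1}$. We compute its kernel and image.

*Kernel.* If a cocycle $\alpha$ satisfies $d\alpha=df\wedge d\beta$, then $\alpha-\frac1mD\beta$ is closed. So the kernel is the space of closed cocycles modulo closed coboundaries. The closed cocycles form $C^k$, since $m\neq0$. The closed coboundaries form $R^k$, by (8). The kernel is therefore $C^k/R^k$.

*Image.* Write a cocycle as $\alpha=\zeta+\iota\eta$, using (3). By (4) and (i), $f(L-m)[\eta]=0$ in $G^{k+1}$. Proposition 3 and (ii) give $[\eta]\in G^{k+1}_m$. Hence $[d\alpha]=L[\eta]$ lies in $G^{k+1}_m$. Conversely, $d\iota\eta=m\eta$ for $\eta\in P^{k+1}_m$. So $d$ maps the space of cocycles $\iota P^{k+1}_m$ bijectively onto $G^{k+1}_m$. This proves (7). $\square$

### 3.4. Reading off the theorem

**The case $m\ne1$.** Proposition 3 and (ii) give
$$G^k=V^k\oplus fG^k_{m-1}\oplus f(L-m+1)G^k .$$
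For $k\ge2$, the first term of (6) is $B^k$, so passing to $C^k/R^k$ removes exactly the last summand. Under the hypothesis of Proposition 4 we obtain
$$H^k_{f,p}=V^k\oplus fP^k_{m-1}\oplus\iota P^{k+1}_m .$$
By (5), this is (c), (d) and (e). The dimension formulas follow, since $f$ and $\iota$ are injective on each $P_j$.

For $k=1$, the first term of (6) is $V^1$, so that summand is removed too. Since $P^2_m=0$, we get $H^1_{f,p}=fP^1_{-p}$ for $p\neq0,1$. This is (b) for $p\ne0$.

**The case $m=1$.** Here $R^k=fLC^k=fC^k$, so
$$H^k_{f,k-1}\cong(C^k/fC^k)\oplus\iota P^{k+1}_1 .$$
For $k=1$, Proposition 3 gives $H^1_{f,0}=\mathbb K\,df$, which completes (b).

For $2\le k\le n-1$, Proposition 3 says that $C^k=B^k+fC^k$ and $B^k\cap fC^k=fB^k$. Hence $C^k/fC^k\cong B^k/fB^k$, which gives the isomorphisms in (f).

To see that these spaces are infinite-dimensional, number the variables so that $\partial_1f\ne0$. The forms $x_2^j\,df\wedge dx_2\wedge\dots\wedge dx_k$, for $j\ge0$, lie in $B^k$ and have distinct weights. Suppose a nontrivial combination of them lay in $f\Omega^k$. Applying a suitable $\pi_\lambda$ would show that $f$ divides some $x_2^j\partial_1f$ in $\mathbb K[x]$. Comparing degrees in $x_1$ rules this out.

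**Degree zero.** If $Dg=f\,dg+p\,g\,df=0$, contraction with $E$ gives $(L+p)g=0$. By Lemma 1, $g=\pi_{-p}g$, so $g$ is a polynomial of weight $-p$. For $p>0$ this forces $g=0$. For a polynomial $g$ and $p\le0$, the identity $d(f^pg)=f^{p-1}Dg$ shows that $Dg=0$ exactly when the rational function $f^pg$ is constant. This is (a), and the theorem is proved. $\blacksquare$

## 4. Two remarks

**Monnier's Proposition 3.4 fails for smooth germs.** That proposition says that $G^k=0$ for $2\le k\le n-1$. Monnier suspected that it fails in the smooth category; see Roche [R] for smooth relative cohomology. Here is an explicit example.

Take $f=x_1^2+x_2^2-x_3^2$ on $\mathbb R^3$, and let $\theta$ be the polar angle in the $(x_1,x_2)$-plane. Put
$$\eta=e^{-1/f}\,df\wedge d\theta\quad\text{on }\{f>0\},\qquad \eta=0\quad\text{elsewhere}.$$
Since $x_1^2+x_2^2\ge f$, each derivative of $\eta$ on $\{f>0\}$ is locally $O(f^{-s}e^{-1/f})$ for some $s$. So $\eta$ is smooth, and it lies in $C^2$.

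If $\eta=df\wedge d\gamma$ near $0$, then $d\gamma=e^{-1/c}d\theta$ on the level set $f=c$ near $0$, for small $c>0$. Integrating over the circle $\{f=c,\ x_3=0\}$ gives $0=2\pi e^{-1/c}$, which is false. Hence $G^2\ne0$.

Our proof is unaffected. In the middle degrees it needs only that $f$ acts bijectively on $G^k$, which is weaker than $G^k=0$.

**Dimension two.** Propositions 3 and 4 hold for $n=2$ with the same proofs. For $p=0$ they give
$$H^1_{f,0}=\mathbb K\,df\oplus\iota V_1,\qquad H^2_{f,0}=V\oplus fV_1 .$$
This recovers the Poisson cohomology of $f\,\partial_1\wedge\partial_2$ computed in [M2, Theorems 4.5 and 4.9].
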